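\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\title{A short proof of the almost sure dimension formula for the boundary of the zero set of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hughes and Perkins showed that, almost surely on survival, the boundary of the zero set of the density of one-dimensional super-Brownian motion at a fixed time has Hausdorff dimension $2-2\lambda_0$. Here $-\lambda_0$ is the top eigenvalue of an Ornstein-Uhlenbeck generator with killing. We deduce this directly from the earlier theorem of Mueller, Mytnik and Perkins, in which the lower bound holds with positive probability. The deduction is a zero-one law for local, scale invariant properties of the density. Its proof consists of a Poisson count, one second moment bound and martingale convergence, and it does not use the boundary local time.
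\end{abstract}

\section{Introduction and Statement of Results}

Write $\cM_F(\R)$ for the finite measures on the line, with the weak topology, and $P_{X_0}$ for the law of a super-Brownian motion $(X_t,t\ge0)$ with unit branching rate and initial state $X_0\in\cM_F(\R)$. For $t>0$ the measure $X_t$ has a density $X(t,\cdot)$ in the space $\cC$ of non-negative continuous functions with compact support. This density solves
\[
\frac{\partial X}{\partial t}=\frac12\frac{\partial^2X}{\partial x^2}+\sqrt X\,\dot W,
\]
with $\dot W$ a space-time white noise (Section~III.4 of \cite{P}). We identify an element of $\cC$ with the measure it defines. The canonical measure $\N_x$ governs a single cluster of $X$ issued from $x$; its basic properties are recalled in Section~\ref{sec:clusters}.

For $f\in\cC$ let $B(f)=\partial\{x:f(x)>0\}$. We are concerned with the Hausdorff dimension of
\[
BZ_t=B(X_t)=\partial\{x:X(t,x)=0\}.
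\]
Mueller, Mytnik and Perkins \cite{MMP} studied this set in connection with the question of pathwise uniqueness for the above equation. To state their result, put $F(x)=-\log P_{\delta_0}(X(1,x)=0)$, and let $-\lambda_0$ be the largest eigenvalue of $h\mapsto\frac12h''-\frac x2h'-Fh$ on $L^2$ of the standard normal law. Proposition~3.4(b) of \cite{MMP} gives $1/2<\lambda_0<1$, so that
\[
d:=2-2\lambda_0\in(0,1).
\]

\begin{theoremA}[Theorem 1.3 of \cite{MMP}]
Let $X_0\neq0$ and $t>0$. Then
\begin{enumerate}
\item[(a)] $\dim(BZ_t)\le d$, $P_{X_0}$-a.s.;
\item[(b)] $P_{X_0}(\dim(BZ_t)=d)>0$.
\end{enumerate}
\end{theoremA}

It was conjectured in \cite{MMP} that equality holds almost surely on $\{X_t\neq0\}$. The obstacle is a lack of monotonicity: the boundary created by one part of the population may be covered by another part. Hughes and Perkins settled the conjecture in Theorem~1.1 of \cite{HP}, and our purpose is to give a simpler proof of their theorem.

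\begin{theorem}\label{thm:main}
Let $X_0\in\cM_F(\R)\setminus\{0\}$ and $t>0$. Then
\[
\dim(BZ_t)=2-2\lambda_0\in(0,1)\quad\text{on }\{X_t\ne0\},\quad P_{X_0}\text{-a.s. and }\N_0\text{-a.e.}
\]
\end{theorem}

The proof in \cite{HP} starts from the boundary local time $L_t$ of Hughes \cite{H}, whose moment and energy estimates already imply Theorem~A(b). The task there is to show that $L_t\neq0$ on survival, and this is done with a sharp bound on the mean mass of $X_t$ near the upper edge of its support. That bound rests on a Palm formula, a semilinear equation with infinite initial data, a rate of convergence obtained from the historical process, and the solution of a second eigenvalue problem.

We need none of these steps. Apart from Theorem~A, we use only textbook properties of $\N_0$ and a classical tail bound from \cite{DIP}. In fact very little about Hausdorff dimension matters. By a \emph{local property} we mean a family of measurable sets $\cG(I)\subset\cC$, indexed by the non-empty open intervals $I\subset\R$ (bounded or not), such that:
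\begin{enumerate}
\item[(L1)] $0\notin\cG(I)$, and whether $f\in\cG(I)$ depends only on the restriction of $f$ to $I$;
\item[(L2)] $\cG(I\cup J)=\cG(I)\cup\cG(J)$ whenever $I\cap J\neq\emptyset$, so in particular $\cG(I)$ increases with $I$;
\item[(L3)] if $\kappa>0$ and $T$ is an affine bijection of $\R$, then $\kappa f\circ T\in\cG(I)$ if and only if $f\in\cG(T(I))$.
\end{enumerate}
No monotonicity in $f$ is assumed. We call $\cG$ \emph{non-degenerate} if $\N_0\bigl(X_1\in\cG((0,\infty))\bigr)>0$.

\begin{theorem}\label{thm:01}
Let $\cG$ be a non-degenerate local property, $X_0\in\cM_F(\R)$, $t>0$ and $a\in\R$. Then
\[
X_t\in\cG((a,\infty))\quad\text{on }\{X_t((a,\infty))>0\},\quad P_{X_0}\text{-a.s. and }\N_0\text{-a.e.}
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dim} below, which follows from Theorem~A(b), the sets
\begin{equation}\label{eq:Gdim}
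\cG_{\dim}(I)=\{f\in\cC:\dim(B(f)\cap I)\ge d\}
\end{equation}
form a non-degenerate local property. If $X_t\neq0$, then $X_t((a,\infty))>0$ for some integer $a$. Theorem~\ref{thm:01} therefore gives the lower bound under both measures. The upper bound is Theorem~A(a), which passes to $\N_0$ by \eqref{eq:transfer} below.
\end{proof}

The local results of \cite{HP} come from the same zero-one law. Let $S(X_t)$ denote the closed support of $X_t$.

\begin{theorem}\label{thm:local}
Let $\cG$ be a non-degenerate local property, $X_0\in\cM_F(\R)$ and $t>0$. Then, $P_{X_0}$-a.s. and $\N_0$-a.e., $X_t\in\cG(I)$ for every open interval $I$ that meets $\partial S(X_t)$.
\end{theorem}

\begin{corollary}\label{cor:local}
Let $X_0\in\cM_F(\R)$ and $t>0$. Then, $P_{X_0}$-a.s. and $\N_0$-a.e., every open interval $I$ that meets $\partial S(X_t)$ satisfies $\dim(BZ_t\cap I)=d$ and $L_t(I)>0$.
\end{corollary}

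The definition of $L_t$ is recalled in Section~\ref{sec:local}. The upper edge of a non-empty support lies in $\partial S(X_t)$, and $L_t$ is atomless and carried by $BZ_t$. So the corollary contains Theorems~1.2 and~1.3 and Corollary~1.4 of \cite{HP}.

Here is the idea behind Theorem~\ref{thm:01}. Condition on the state at time $t-\delta$. The number of clusters that charge $(y,\infty)$ at time $t$ is Poisson, and we choose $y$ so that its mean is one. With probability $1/e$ exactly one cluster passes $y$, and then nothing covers it there. It remains to know that a cluster conditioned to pass $y$ has the property $\cG$ beyond $y$ with probability at least some $c>0$, however far from $y$ it starts. This is Proposition~\ref{prop:compare}. The resulting lower bound does not depend on the shape of $X_{t-\delta}$, which is why no information about the mass near the edge is needed.

Several ideas are taken from \cite{HP}: conditioning at times just before $t$, isolating one cluster at the upper edge, concluding by martingale convergence, and localizing by splitting the population inside a gap of the support. What is different here is that $y$ is chosen by the expected number of clusters passing it, rather than by the mass to its right, and that Proposition~\ref{prop:compare} makes this choice effective. The proof of that proposition is a second moment argument of a standard kind. It reflects the familiar fact that the chance of finding a branching population unusually far out is comparable to a first moment; see \cite{CR} for branching Brownian motion.

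Section~\ref{sec:prelim} collects the preliminaries, Section~\ref{sec:compare} proves Proposition~\ref{prop:compare}, and Section~\ref{sec:01} proves Theorem~\ref{thm:01}. This completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:local} and its corollary are proved in Section~\ref{sec:local}.

\section{Some Preliminaries}\label{sec:prelim}

We write $p_t$ for the centred normal density of variance $t$, and $\mu*g(x)=\int g(x-y)\,\mu(dy)$. The letter $C$ denotes a finite constant that may change from line to line.

\subsection{Clusters and the Canonical Measure}\label{sec:clusters}

The following facts are standard; see Section~II.7 of \cite{P} and Chapter~IV of \cite{LG}. Let $s,t>0$.

The measure $\N_x$ is the translate of $\N_0$ by $x$, the measure $\N_0$ is invariant under reflection, and $\N_0(X_t\ne0)=2/t$. Under $P_\mu$ we have the \emph{cluster decomposition}: $X_t$ is distributed as the sum of the points of a Poisson process on $\cC$ with finite intensity
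\begin{equation}\label{eq:cluster}
\int\N_x(X_t\in\cdot\,,\ X_t\neq0)\,\mu(dx).
\end{equation}

Let $\Gamma\subset\cC$ be measurable with $0\notin\Gamma$. The Markov and scaling properties of $\N_0$ read
\begin{align}
\N_0(X_{s+t}\in\Gamma)&=\N_0\bigl(P_{X_s}(X_t\in\Gamma)\bigr),\label{eq:markov}\\
\N_0(X_t\in\Gamma)&=t^{-1}\N_0\bigl(\sqrt t\,X(1,\cdot/\sqrt t)\in\Gamma\bigr).\label{eq:scaling}
\end{align}
Restricting to the event that the Poisson process has exactly one point gives
\begin{equation}\label{eq:transfer}
P_{\delta_0}(X_t\in\Gamma)\ge e^{-2/t}\,\N_0(X_t\in\Gamma).
\end{equation}
Finally, for bounded Borel $g\ge0$, the first two moment formulas are
\begin{equation}\label{eq:moments}
\N_0\bigl(X_s*g(x)\bigr)=p_s*g(x),\qquad
\N_0\bigl((X_s*g(x))^2\bigr)=\int_0^s p_{s-u}*\bigl[(p_u*g)^2\bigr](x)\,du.
\end{equation}

\subsection{Dimension as a Local Property}

\begin{lemma}\label{lem:dim}
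The family $\cG_{\dim}$ in \eqref{eq:Gdim} is a non-degenerate local property.
\end{lemma}

\begin{proof}
Properties (L1)--(L3) hold because $d>0$, the set $B(f)\cap I$ is determined by $f$ on $I$, the dimension of a finite union is the largest of the dimensions, and affine bijections preserve dimension. For measurability, note that $B(f)$ meets a compact set $K$ if and only if for every $n$ there is a rational $x$ within $1/n$ of $K$ with $0<f(x)<1/n$. This suffices, since the dimension of a compact set is determined by its finite covers by rational open intervals.

If $f_1,\dots,f_n\in\cC$, then $B(f_1+\dots+f_n)\subset\bigcup_iB(f_i)$. Indeed, at a point of the left side every $f_i$ vanishes, and the point lies in the closure of $\{f_i>0\}$ for some $i$. So Theorem~A(b) with $X_0=\delta_0$ and the cluster decomposition give $\N_0(\dim(BZ_1)\ge d)>0$. On this event $BZ_1$ has dimension at least $d$ in $(0,\infty)$ or in $(-\infty,0)$. By symmetry these two possibilities have the same measure, which is therefore positive.
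\end{proof}

\subsection{Hitting Probabilities}

From now on $\cG$ is a fixed non-degenerate local property. Define
\[
v_t(x)=\N_0\bigl(X_t((x,\infty))>0\bigr),\qquad w_t(x)=\N_0\bigl(X_t\in\cG((x,\infty))\bigr).
\]
By (L1) and (L2), both functions are non-increasing in $x$ and $w_t\le v_t\le2/t$. Non-degeneracy says that $w_1(0)>0$. By \eqref{eq:scaling} and (L3),
\begin{equation}\label{eq:vwscaling}
v_t(x)=t^{-1}v_1(x/\sqrt t),\qquad w_t(x)=t^{-1}w_1(x/\sqrt t).
\end{equation}
Theorem~3.3(b) of Dawson, Iscoe and Perkins \cite{DIP} implies that $P_{\delta_0}(X_1((x,\infty))>0)\le Cxe^{-x^2/2}$ for $x>2$. Together with \eqref{eq:transfer} and $v_1\le 2$, this gives
\begin{equation}\label{eq:tail}
v_1(x)\le C\,(1\wedge e^{-2x})\quad\text{for all }x\in\R.
\end{equation}

\begin{lemma}\label{lem:poisson}
For $\mu\in\cM_F(\R)$, $t>0$ and $y\in\R$,
\begin{align}
P_\mu\bigl(X_t((y,\infty))>0\bigr)&=1-e^{-\mu*v_t(y)},\label{eq:hit}\\
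P_\mu\bigl(X_t\in\cG((y,\infty))\bigr)&\ge\mu*w_t(y)\,e^{-\mu*v_t(y)}.\label{eq:one}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:cluster} and translation invariance, the number of clusters that charge $(y,\infty)$ is Poisson with mean $\mu*v_t(y)$. This gives \eqref{eq:hit}. The clusters in $\cG((y,\infty))$ are among these, and their mean number is $\mu*w_t(y)$. Hence the right side of \eqref{eq:one} is the probability that exactly one cluster charges $(y,\infty)$ and that this cluster belongs to $\cG((y,\infty))$. On this event $X_t$ coincides with that cluster on $(y,\infty)$, and (L1) applies.
\end{proof}

\section{A Comparison of Hitting Probabilities}\label{sec:compare}

\begin{proposition}\label{prop:compare}
There is a constant $c>0$ such that $w_t(x)\ge c\,v_t(x)$ for all $t>0$ and $x\in\R$.
\end{proposition}

By scaling, it will be enough to compare the two functions at time $s+1$ and position $s$, for $s\ge1$. We do so by looking at the process at time $s$. Under $\N_0$ set
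\[
V=X_s*v_1(s),\qquad W=X_s*w_1(s),
\]
so that $0\le W\le V$.

\begin{lemma}\label{lem:moments}
There are constants $c_1,C_1\in(0,\infty)$ such that for all $s\ge1$,
\[
\N_0(W)\ge c_1p_s(s),\qquad \N_0(V)\le C_1p_s(s),\qquad \N_0(V^2)\le C_1p_s(s).
\]
\end{lemma}

\begin{proof}
We have $p_s(s-x)=p_s(s)e^{x-x^2/(2s)}$. So \eqref{eq:moments}, the monotonicity of $w_1$ and \eqref{eq:tail} give
\begin{align*}
\N_0(W)&\ge\int_{-1}^0p_s(s-x)w_1(x)\,dx\ge e^{-3/2}w_1(0)\,p_s(s),\\
\N_0(V)&\le p_s(s)\int e^xv_1(x)\,dx\le Cp_s(s).
\end{align*}

For the second moment put $g_u=p_u*v_1$. By \eqref{eq:tail}, the function $e^{x/2}v_1(x)$ is bounded and integrable. Since $\int e^{y/2}p_u(y)\,dy=e^{u/8}$, the supremum and the integral of $e^{x/2}g_u(x)$ are both at most $Ce^{u/8}$. Hence
\begin{equation}\label{eq:gu}
\int e^xg_u(x)^2\,dx\le Ce^{u/4}.
\end{equation}
Next let $0\le u<s$. The inequality $z^2/(2r)\ge z-r/2$, with $z=s-x$ and $r=s-u$, yields
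\begin{equation}\label{eq:kernel}
p_{s-u}(s-x)\le p_s(s)\Bigl(\frac s{s-u}\Bigr)^{1/2}e^{x-u/2}.
\end{equation}
Inserting \eqref{eq:kernel} and then \eqref{eq:gu} into \eqref{eq:moments}, we obtain
\[
\N_0(V^2)=\int_0^s\!\!\int p_{s-u}(s-x)g_u(x)^2\,dx\,du
\le Cp_s(s)\int_0^s\Bigl(\frac s{s-u}\Bigr)^{1/2}e^{-u/4}\,du.
\]
Splitting the last integral at $s/2$ bounds it by $4\sqrt2+\sqrt2\,se^{-s/8}$, which is bounded in $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $s\ge1$. The Markov property \eqref{eq:markov} and Lemma~\ref{lem:poisson} show that
\[
v_{s+1}(s)=\N_0(1-e^{-V})\le\N_0(V)\le C_1p_s(s),\qquad w_{s+1}(s)\ge\N_0(We^{-V}).
\]
Take $K=2C_1/c_1$. Since $W1_{\{V>K\}}\le V^2/K$,
\[
w_{s+1}(s)\ge e^{-K}\bigl(\N_0(W)-K^{-1}\N_0(V^2)\bigr)\ge\tfrac12e^{-K}c_1\,p_s(s).
\]
Thus $w_{s+1}(s)>0$ and $w_{s+1}(s)\ge K^{-1}e^{-K}v_{s+1}(s)$.

As $s$ ranges over $[1,\infty)$, the ratio $s/\sqrt{s+1}$ ranges over $[x_0,\infty)$, where $x_0=1/\sqrt2$. So \eqref{eq:vwscaling} gives $w_1\ge K^{-1}e^{-K}v_1$ on $[x_0,\infty)$, and also $w_1(x_0)>0$. For $x<x_0$ we have $w_1(x)\ge w_1(x_0)\ge\frac12w_1(x_0)v_1(x)$. This proves the result for $t=1$, and \eqref{eq:vwscaling} extends it to all $t$.
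\end{proof}

\section{Proof of Theorem~\ref{thm:01}}\label{sec:01}

Fix $a\in\R$, and let $c$ be as in Proposition~\ref{prop:compare}. We claim that for every absolutely continuous $\mu\in\cM_F(\R)$ and every $\delta>0$,
\begin{equation}\label{eq:uniform}
P_\mu\bigl(X_\delta\in\cG((a,\infty))\bigr)\ge\frac ce\,P_\mu\bigl(X_\delta((a,\infty))>0\bigr).
\end{equation}
The function $\Lambda=\mu*v_\delta$ is continuous, being the convolution of an integrable function with a bounded one. It tends to $0$ at $+\infty$ by dominated convergence. So there is a $y\ge a$ with $\Lambda(y)=1\wedge\Lambda(a)$. By (L2), \eqref{eq:one} and Proposition~\ref{prop:compare},
\[
P_\mu\bigl(X_\delta\in\cG((a,\infty))\bigr)\ge P_\mu\bigl(X_\delta\in\cG((y,\infty))\bigr)
\ge c\,\Lambda(y)e^{-\Lambda(y)}\ge\frac ce\bigl(1\wedge\Lambda(a)\bigr).
\]
As $1\wedge\Lambda(a)\ge1-e^{-\Lambda(a)}$, the claim follows from \eqref{eq:hit}.

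Now let $\cF_s=\sigma(X_r:r\le s)$, and choose times $0<s_n<t$ increasing to $t$. Each $X_{s_n}$ has a density, so the Markov property and \eqref{eq:uniform} give
\[
P_{X_0}\bigl(X_t\in\cG((a,\infty))\,\big|\,\cF_{s_n}\bigr)\ge\frac ce\,P_{X_0}\bigl(X_t((a,\infty))>0\,\big|\,\cF_{s_n}\bigr)\quad\text{a.s.}
\]
The paths of $X$ are continuous in $\cM_F(\R)$, so $X_t$ is measurable with respect to $\bigvee_n\cF_{s_n}$. L\'evy's martingale convergence theorem therefore yields
\[
1_{\{X_t\in\cG((a,\infty))\}}\ge\frac ce\,1_{\{X_t((a,\infty))>0\}}\quad P_{X_0}\text{-a.s.}
\]
This is the assertion for $P_{X_0}$. For $\N_0$, apply \eqref{eq:transfer} to the set of $f\in\cC$ that charge $(a,\infty)$ but do not belong to $\cG((a,\infty))$. \qed

\section{Localization}\label{sec:local}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix rationals $a,q,r$ with $r>0$ and $a<q-2r$. Let $\Gamma$ be the set of $f\in\cC$ that charge $(a,q-r)$, vanish on $(q-2r,q+2r)$, and do not belong to $\cG((a,q-r))$. We first show that $P_{X_0}(X_t\in\Gamma)=0$.

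Let $\mu\in\cM_F(\R)$ and $0<\delta<t$. Let $Y$ and $Z$ be the states at time $\delta$ of independent super-Brownian motions started from the restrictions of $\mu$ to $(-\infty,q)$ and to $[q,\infty)$. Then $Y+Z$ has the law of $X_\delta$ under $P_\mu$. By \eqref{eq:hit} and symmetry, the event
\[
D=\{Y((q+r,\infty))=0,\ Z((-\infty,q-r))=0\}
\]
fails with probability at most $\mu(\R)v_\delta(r)$.

On $D\cap\{Y+Z\in\Gamma\}$, the function $Y$ equals $Y+Z$ on $(a,q-r)$ and vanishes on $(q-2r,\infty)$. By (L1) it then lies in neither $\cG((a,q-r))$ nor $\cG((q-2r,\infty))$. So $Y\notin\cG((a,\infty))$ by (L2), although $Y$ charges $(a,\infty)$. By Theorem~\ref{thm:01} this has probability zero. Hence $P_\mu(X_\delta\in\Gamma)\le\mu(\R)v_\delta(r)$. The Markov property at $t-\delta$, the fact that $X_{t-\delta}(\R)$ has mean $X_0(\R)$, \eqref{eq:vwscaling} and \eqref{eq:tail} now give
\[
P_{X_0}(X_t\in\Gamma)\le X_0(\R)\,v_\delta(r)\le CX_0(\R)\,\delta^{-1}e^{-2r/\sqrt\delta}\longrightarrow0\quad\text{as }\delta\downarrow0.
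\]
By \eqref{eq:transfer}, $\N_0(X_t\in\Gamma)=0$ as well. Since $X_0$ is arbitrary, the same conclusions hold for the mirror image of $\Gamma$.

Discard these countably many null events, and let $I$ be an open interval that meets $\partial S(X_t)$. Then $I$ contains a point where $X(t,\cdot)>0$ and a point outside $S(X_t)$. By reflection and (L3), we may assume that the first lies to the left of the second. We can then choose $a,q,r$ as above so that $(a,q+2r)\subset I$, and $X_t$ charges $(a,q-r)$ and vanishes on $(q-2r,q+2r)$. Since $X_t\notin\Gamma$, we conclude that $X_t\in\cG((a,q-r))\subset\cG(I)$.
\end{proof}

To describe the boundary local time, define for $f\in\cC$ and $\lambda>0$ the measure
\[
\ell_\lambda(f,dx)=\lambda^{2\lambda_0}f(x)e^{-\lambda f(x)}\,dx.
\]

\begin{theoremB}[from Theorems 1.1 and 1.2 of \cite{H}]
Let $t>0$. Under $P_{X_0}$ and under $\N_0$, $\ell_\lambda(X_t,\cdot)$ converges in measure in $\cM_F(\R)$, as $\lambda\to\infty$, to an atomless random measure $L_t$ supported on $BZ_t$. Moreover $\N_0(L_t\neq0)>0$.
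\end{theoremB}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
The statement about dimension follows from Theorem~\ref{thm:local}, Lemma~\ref{lem:dim} and the upper bound in Theorem~\ref{thm:main}.

Since $L_t$ is only a limit in measure, we must first express its positivity as a local property. Put
\[
m_R(f,I)=\frac1R\int_0^R1\wedge\ell_{e^s}(f,I)\,ds,
\]
and, given a sequence $R_n\to\infty$, let
\[
\cG_L(I)=\Bigl\{f\in\cC:\limsup_n m_{R_n}(f,I)>0\Bigr\}.
\]
Property (L1) is clear, and (L2) holds because $m_R(f,I)$ is monotone and subadditive in $I$. For (L3), if $T(x)=bx+b'$ then
\[
\ell_\lambda(\kappa f\circ T,I)=\kappa^{1-2\lambda_0}|b|^{-1}\ell_{\kappa\lambda}(f,T(I)).
\]
The constant factor does not affect positivity of the $\limsup$, and replacing $s$ by $s+\log\kappa$ changes $m_R$ by at most $2|\log\kappa|/R$. So $\cG_L$ is a local property for every choice of $(R_n)$.

As $L_t$ is atomless, $\ell_\lambda(X_t,I)\to L_t(I)$ in measure for each interval $I$. By bounded convergence, $m_R(X_t,I)\to1\wedge L_t(I)$ in $L^1$ as $R\to\infty$, both under $P_{X_0}$ and under the finite measure $\N_0(\cdot\,,X_t\neq0)$. The same is true with $t$ replaced by $1$. A diagonal argument provides one sequence $(R_n)$ along which all these limits hold almost everywhere, for all $I$ with endpoints in $\Q\cup\{\pm\infty\}$. For this sequence and these intervals, $X_t\in\cG_L(I)$ is a.e.\ equivalent to $L_t(I)>0$, and likewise at time $1$.

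By Theorem~B and symmetry, $\N_0(L_1((0,\infty))>0)>0$, so $\cG_L$ is non-degenerate. Theorem~\ref{thm:local} now gives $L_t(I)>0$ for every rational open interval $I$ that meets $\partial S(X_t)$. Every open interval that meets $\partial S(X_t)$ contains such an interval.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CR} B.~Chauvin and A.~Rouault. KPP equation and supercritical branching Brownian motion in the subcritical speed area. Application to spatial trees. \emph{Probab. Theory Related Fields} \textbf{80} (1988), 299--314.

\bibitem{DIP} D.~A.~Dawson, I.~Iscoe and E.~A.~Perkins. Super-Brownian motion: path properties and hitting probabilities. \emph{Probab. Theory Related Fields} \textbf{83} (1989), 135--205.

\bibitem{H} T.~Hughes. A boundary local time for one-dimensional super-Brownian motion and applications. \emph{Electron. J. Probab.} \textbf{24} (2019). Results are numbered as in arXiv:1804.08687.

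\bibitem{HP} T.~Hughes and E.~Perkins. On the boundary of the zero set of super-Brownian motion and its local time. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} (2019), 2395--2422. Results are numbered as in arXiv:1802.03681.

\bibitem{LG} J.-F.~Le~Gall. \emph{Spatial Branching Processes, Random Snakes and Partial Differential Equations}. Lectures in Mathematics ETH Z\"urich, Birkh\"auser, Basel, 1999.

\bibitem{MMP} C.~Mueller, L.~Mytnik and E.~Perkins. On the boundary of the support of super-Brownian motion. \emph{Ann. Probab.} \textbf{45} (2017), 3481--3534. Version with appendices: arXiv:1512.08610.

\bibitem{P} E.~Perkins. Dawson-Watanabe superprocesses and measure-valued diffusions. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. \textbf{1781}, Springer, Berlin, 2002.

\end{thebibliography}

\end{document}
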